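\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\tl}{\tilde{\lambda}}

\title{Diffeomorphism-invariant Lagrangians\\
of a Lorentzian Metric and a Linear Connection\\
with Two Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\Lambda$ be a $\mathrm{Diff}N$-invariant Lagrangian density of any finite order for a Lorentzian metric on a four-manifold $N$, having the flat metric as an extremal. It is proved that, if $\Lambda$ has two degrees of freedom at the flat metric and along the formal families of extremals issuing from it, then a formal natural change of variables transforms $\Lambda$ into a multiple of the Einstein-Hilbert density, up to a null Lagrangian. The hypothesis on the order in Lovelock's theorem is thus replaced by a count of Cauchy data. The same holds in the presence of a linear connection, or of other tensor fields, that are auxiliary in the linearized theory. In particular, the additional degrees of freedom created by a term cubic in the Weyl tensor cannot be removed by any completion of finite order.
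\end{abstract}

\section{Introduction}

In Mechanics, the order of a Lagrangian and its number of degrees of freedom are different things. A Lagrangian depending on accelerations usually needs a larger phase space, but if it is degenerate, then constraints appear and the surplus may be lost. Unlike the order, the number of degrees of freedom survives an invertible change of variables involving derivatives.

In General Relativity the classical uniqueness theorems concern the order. Let $M\to N$ and $C\to N$ be the bundles of Lorentzian metrics and of linear connections on a four-manifold. By Lovelock's theorem \cite{Lov}, an invariant Lagrangian on $M$ with second-order field equations yields Einstein's equations. Mu\~noz Masqu\'e and Rosado Mar\'{\i}a \cite{MR} attach invariant covariant Hamiltonians to the invariant Lagrangians on $J^1(M\times_NC)$ and on $J^2M$. They observe that the Palatini and Einstein-Hilbert densities are exceptional: their Poincar\'e-Cartan forms descend to jet bundles of lower order, which gives a first-order Hamiltonian formalism. Behind these facts lies a problem in which the order plays no role:

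\begin{description}
\item[(P)] Find the $\mathrm{Diff}N$-invariant Lagrangian densities, of arbitrary order, on $M$ or on $M\times_NC$, that have as many degrees of freedom as Einstein's equations.
\end{description}

The answers known to us cover special classes. Hojman, Kucha\v{r} and Teitelboim \cite{HKT} prescribe the phase space and the algebra of constraints. Crisostomi, Noui, Charmousis and Langlois \cite{CNCL} study second-order metric Lagrangians whose Hessian with respect to the accelerations has rank at most one. Krasnov and Mitsou \cite{KM2} prove uniqueness among the Lagrangians $f(F\wedge F)$ of a Lorentz connection, with a non-zero cosmological constant. Additional modes have been exhibited in particular cubic theories \cite{BJ}. In the opposite direction, the chiral deformations of gravity form an infinite family with two degrees of freedom \cite{Kra}. They are complex in Lorentzian signature, and the known reality conditions fail for them \cite{KM1}. Hence no argument that ignores reality and signature can be expected to settle \textbf{(P)}.

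Below we solve \textbf{(P)} in the formal neighbourhood of the flat metric, with no restriction on the order or on the type of degeneracy. \emph{If the linearized theory is Einstein's, possibly with auxiliary fields, then either a formal natural change of variables removes all non-Einstein interactions, or there is a formal family of extremals with at least three degrees of freedom} (Theorem \ref{main}). For a metric alone, the assumption on the linearized theory follows from the count itself (Corollary \ref{metric}). The change of variables is a formal series, whose convergence is not claimed. A non-zero cosmological constant and higher dimensions are not treated.

The proof has three parts. Section \ref{s3} puts $\Lambda$ in a normal form and shows that every interaction of four or more gravitons grows quickly with the frequency of one of them. Section \ref{s4} shows that, with only two degrees of freedom, the linearized equations reduce to an evolution equation of the first order. Lorentzian signature enters here. Section \ref{s5} proves that these facts are incompatible and excludes the cubic interaction by a separate computation.

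Several tools come from the theory of scattering amplitudes: the complex shift of \cite{BCFW} and the action of $U(m)$ on $m$ pairs of spinors, as in \cite{HM}. The growth of four-graviton interactions was classified in \cite{CRG}, where a bound on it is put forward as a conjecture; see also \cite{CEMZ} for the cubic interaction. Here any number of gravitons is allowed, and the bounds are deduced from the number of degrees of freedom. The pairing used in Section \ref{s4} is modelled on the Hankel form of linear systems theory.

\section{Degrees of freedom of an invariant Lagrangian}

\subsection{Preliminaries}

\subsubsection{Natural series}

A linear connection $\Gamma$ is determined by the tensor $\phi=\Gamma-\Gamma^g$, where $\Gamma^g$ is the Levi-Civita connection. We therefore work on $M\times_NE$, where $E$ is any direct sum of natural sub-bundles of tensor bundles; $E=0$ is allowed. As everything is local, we take $N=\R^4$ and call $(\eta,0)$ the flat configuration.

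Let $\Lambda=\mathcal{L}\mathbf{v}$ be a density of finite order, $\mathbf{v}$ being the metric volume form. We assume that it is smooth near the jets of the flat configuration and invariant under orientation-preserving diffeomorphisms. Only its Taylor series at the flat configuration is used. By the classical theory of normal coordinates this is a \emph{natural series}: a series of contractions, by means of $g$ and $\mathbf{v}$, of the tensors $\nabla^k\mathrm{Riem}$ and $\nabla^k\phi$, with finitely many terms of each degree. The \emph{degree} of a term is its number of such factors. The assumption on the linearized theory is the following.

\begin{description}
\item[(H)] Up to a null Lagrangian and terms of degree $\geq3$, $\mathcal{L}$ is equal to
\[
\mathcal{L}_0=c\,\Scal+\tfrac12\,\phi\cdot Q\phi,\qquad c\neq0,
\]
where $Q$ is a self-adjoint natural differential operator whose flat version has a differential inverse.
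\end{description}

A \emph{formal substitution} is a map $(g,\phi)\mapsto(g+Z,\phi+Z')$, where $Z$ and $Z'$ are tensor-valued natural series with terms of degree $\geq2$. These maps form a group. We say that $\Lambda$ is \emph{formally Einstein} if one of them transforms $\Lambda$ into $\mathcal{L}_0\mathbf{v}$, up to a null Lagrangian. The field equations then become $\mathrm{Ric}=0$, $\phi=0$.

\subsubsection{Symbols}

Choose coordinates with $\eta=-2dx^+dx^-+(dx^1)^2+(dx^2)^2$. The indices $a,b$ take the values $1,2$. Let $\xi_\mu$ be the symbol of $\partial_\mu$ and set
\[
y_a=\frac{\xi_a}{\xi_-},\qquad
\Theta=\xi_+-\frac{\xi_1^2+\xi_2^2}{2\xi_-},\qquad
\theta=\frac{\Theta}{\xi_-},\qquad\text{so that}\quad \xi^2=-2\xi_-\Theta .
\]
Let $\mathcal{O}$ be a commutative algebra over $\R[y,\theta]$ on which $\partial_\mu$, $\partial/\partial y_a$, $\partial/\partial\theta$ act as commuting derivations. We denote by $\Psi(\mathcal{O})$ the ring of formal pseudo-differential operators $u=\sum_{k\leq d}\sigma_k(u)\xi_-^k$, $\sigma_k(u)\in\mathcal{O}$, with product and adjoint
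\[
uv=\sum_I\frac1{I!}(\partial_\xi^Iu)(\partial^Iv),\qquad
u^\dagger=\sum_I\frac1{I!}\partial_\xi^I\partial^I\bigl[u(-\xi)\bigr].
\]
The same notation is used for operators independent of $\theta$. The order $\ord u$ is the largest $k$ with $\sigma_k(u)\neq0$; for a matrix it is the largest order of an entry. If $\mathcal{O}$ is a field, then $\Psi(\mathcal{O})$ is a skew field. If $\ord u\leq d$, then $\ord[\Theta,u]\leq d$ and
\begin{equation}\label{D}
\sigma_d[\Theta,u]=D\sigma_d(u),\qquad D=\partial_+-y_a\partial_a+\tfrac12|y|^2\partial_- .
\end{equation}

\subsubsection{The order of a determinant}

For an invertible matrix $P$ over such a skew field, let $\delta(P)$ be the order of its Dieudonn\'e determinant \cite{SK}. It is additive under products and vanishes on elementary matrices. On a diagonal matrix it is the sum of the orders of the entries. It is unchanged by taking adjoints and by extending the field of coefficients. If $\ord P\leq0$, then $\delta(P)\leq0$, with equality if and only if $\det\sigma_0(P)\neq0$.

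\begin{lemma}\label{red}
Let $\mathcal{O}$ be a discrete valuation ring whose maximal ideal is stable under the derivations. Let $\mathcal{O}'$ be its field of fractions, and let a bar denote reduction to the residue field. Let $P$ be a square matrix over $\Psi(\mathcal{O})$.
\begin{enumerate}
\item[(i)] If $\bar P$ is invertible, or $P$ is invertible over $\Psi(\mathcal{O}')$, then $P=UP_1$, where $U$ is invertible over $\Psi(\mathcal{O})$, $\ord P_1\leq0$ and $\det\sigma_0(P_1)\neq0$.
\item[(ii)] If $\bar P$ is invertible, then $P$ is invertible over $\Psi(\mathcal{O}')$ and $\delta(P)\geq\delta(\bar P)$. If equality holds, then $P$ is invertible over $\Psi(\mathcal{O})$.
\end{enumerate}
\end{lemma}

\begin{proof}
After multiplying by a power of $\xi_-$, assume $\ord P\leq0$. If $\det\sigma_0(P)=0$, the rows of $\sigma_0(P)$ satisfy a linear relation with coefficients in $\mathcal{O}$, one of which is $1$. The corresponding row operation produces a row of negative order; multiply this row by $\xi_-$. The order is still $\leq0$, and $\delta(P)$ or $\delta(\bar P)$, whichever is defined, has increased by one. As these numbers are $\leq0$, the process stops. This proves (i).

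The matrix $U$ is a product of elementary matrices and of diagonal matrices of powers of $\xi_-$, so $\delta(U)=\delta(\bar U)$. Hence $\delta(P)-\delta(\bar P)=-\delta(\bar P_1)\geq0$. Equality means that $\det\sigma_0(P_1)$ is a unit of $\mathcal{O}$, and then $P_1$ is invertible over $\Psi(\mathcal{O})$.
\end{proof}

\subsection{The number of degrees of freedom}\label{count}

A \emph{formal family of extremals} is a solution $(g,\phi)$ of the Euler-Lagrange equations, with components in $\R[[x]][[t]]$, which is the flat configuration at $t=0$. Let $\mathcal{J}=\mathcal{J}^\dagger$ be the Jacobi operator along it, i.e., the linearized Euler-Lagrange operator. Let $\mathcal{K}X=(L_Xg,L_X\phi)$, so that $\mathcal{J}\mathcal{K}=0$. Choose four linear gauge conditions $\chi$ with $\chi\mathcal{K}$ invertible. Working over the field of fractions of $\R[[x]][[t]][y,\theta]$, define $\nu$ by
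\begin{equation}\label{nu}
2\nu=\delta\begin{pmatrix}\mathcal{J}&\chi^\dagger\\ \chi&0\end{pmatrix}-2\,\delta(\chi\mathcal{K}).
\end{equation}
The order of the determinant of a square system is the number of functions of three variables in its Cauchy data. Thus \eqref{nu} counts the data of the gauge-fixed system, less those of the multipliers and those of the residual gauge transformations. This is the usual count of \emph{degrees of freedom}; see \cite{KLS}, \cite{LP} for its relation to Einstein's strength and to the Hamiltonian count.

Let $\iota$ be the inclusion of the perturbations whose metric part $h$ satisfies $h_{-\mu}=0$. They have $n=6+\operatorname{rank}E$ components. Set
\[
P=\iota^\dagger\mathcal{J}\iota,\qquad T=(\mathcal{K},\iota).
\]
The operator $X\mapsto(L_Xg)_{-\mu}$ is of the first order and has an invertible symbol, so $\delta(T)=4$. Moreover $T^\dagger\mathcal{J}T=\diag(0,P)$. Transforming the matrix in \eqref{nu} by $\diag(T,1)$ gives
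\begin{equation}\label{nuP}
2\nu=\delta(P)-8 .
\end{equation}
Hence $\nu$ does not depend on $\chi$. It is an integer, since a self-adjoint matrix is congruent to a diagonal one and a self-adjoint scalar operator has even order.

Assume \textbf{(H)}, and let $\bar P$ be the value of $P$ at the flat configuration. In place of the six components of $h$ use
\begin{gather*}
e_1=\tfrac12(h_{11}-h_{22}),\qquad e_2=h_{12},\qquad \beta_3=h_{11}+h_{22},\\
\beta_b=h_{+b}-y_ah_{ab},\qquad
\beta_0=h_{++}-2y_ah_{+a}+y_ay_bh_{ab}+\tfrac12\theta\beta_3 .
\end{gather*}
The metric block of $\bar P$ is a non-zero multiple of the Fierz-Pauli form
\begin{multline*}
\xi^2h_{\mu\nu}h^{\mu\nu}-2(\xi^\mu h_{\mu\nu})(\xi_\rho h^{\rho\nu})+2h^\rho_\rho\,\xi^\mu\xi^\nu h_{\mu\nu}-\xi^2(h^\rho_\rho)^2\\
=2\xi^2(e_1^2+e_2^2)+2\xi_-^2(\beta_0\beta_3-\beta_1^2-\beta_2^2).
\end{multline*}
The other block is the flat version of $Q$. Hence $\delta(\bar P)=12$, and $\nu=2$ at the flat configuration. By Lemma \ref{red}, $\nu$ is defined and is $\geq2$ along every family.

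The same computation gives invertible matrices $\bar L,\bar R$ over $\Psi(\R[y,\theta])$ such that
\begin{equation}\label{flat}
\bar L\bar P\bar R=\diag(\Theta,\Theta,1,\dots,1).
\end{equation}
The first two rows of $\bar R^{-1}$ are $e=(e_1,e_2)^T$. The first two columns $\varepsilon=(\varepsilon_1,\varepsilon_2)$ of $\bar R$ are, for $\theta=0$, the transverse traceless polarizations. The first two rows of $\bar L$ are $\kappa\xi_-^{-1}\varepsilon^\dagger$, with a real constant $\kappa\neq0$.

\begin{theorem}\label{main}
Let $\Lambda$ be an invariant Lagrangian density of finite order on $M\times_NE$ satisfying \emph{\textbf{(H)}}. If $\Lambda$ is not formally Einstein, then $\nu\geq3$ along some formal family of extremals.
\end{theorem}

The proof ends in Section \ref{s5}. Until then \textbf{(H)} is assumed.

\subsection{The generic extremal}

Let $\mathcal{N}$ be the $\R[\partial]$-module spanned by the jet coordinates of $g-\eta$ and $\phi$, modulo the equations linearized at the flat configuration. It is the cokernel of the linearized Einstein operator. Let $\mathcal{A}=\bigoplus\mathcal{A}_j$ be its symmetric algebra over $\R$.

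Consider the formal series in the same coordinates whose homogeneous parts are polynomials. Let $\hat{\mathcal{A}}$ be their quotient by the closed ideal generated by the Euler-Lagrange expressions and their derivatives. The tautological solution with values in $\hat{\mathcal{A}}$ is called the \emph{generic extremal}.

\begin{lemma}\label{gen}
\emph{(i)} $\hat{\mathcal{A}}\cong\prod_j\mathcal{A}_j$, and the total derivatives act as those of $\mathcal{A}$ plus terms raising the degree.

\emph{(ii)} $\mathcal{N}$ is free over $\R[\partial_+]$, on generators spanning a space that is stable under the rotations of $(x^1,x^2)$.

\emph{(iii)} There is a formal family of extremals along which $\delta(P)$ has the same value as on the generic extremal.
\end{lemma}

\begin{proof}
(i) Choose a time coordinate. Take all derivatives of the spatial components of the linearized Einstein tensor, and the spatial derivatives of the four constraints. As is well known from the Cauchy problem, these are linearly independent, and the Bianchi identities express all other derivatives through them.

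Now take the same derivatives of the Euler-Lagrange expressions for $g$, and all derivatives of those for $\phi$. Their linear parts are independent, so they are part of a formal coordinate system. The Noether identities express the remaining derivatives through the chosen ones, modulo products of elements of the ideal by series without constant term. By iteration, the chosen ones generate the closed ideal.

(ii) By the same independence, the Bianchi identities generate the relations among the linearized equations. So $\mathcal{N}$ has a graded free resolution with ranks $4,10,10$, and its depth is at least $2$. Its associated primes are homogeneous and Lorentz-invariant, hence they lie among $0$ and $(\xi^2)$. Therefore $\partial_+$ is injective on $\mathcal{N}$, and any graded complement of $\partial_+\mathcal{N}$ freely generates it. The complement can be taken stable under rotations.

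(iii) Everything is defined over the countable field $k$ generated by the Taylor coefficients of $\Lambda$. Give the free generators of $\mathcal{A}$ the values $tc_\alpha$, with real numbers $c_\alpha$ algebraically independent over $k$. Then $u\mapsto\sum_I(\partial^Iu)(tc)\,x^I/I!$ embeds the $k$-form of $\hat{\mathcal{A}}$ in $\R[[x]][[t]]$ and commutes with derivatives. The image of the generic extremal is the required family.
\end{proof}

From now on $P$ is taken on the generic extremal. Let $F$ be the field of fractions of $\mathcal{A}[y_1,y_2]$, and let $F_j$ consist of its elements that are homogeneous of degree $j$ in the generators of $\mathcal{A}$. The rings
\[
\mathcal{V}=\prod_{j\geq0}F_j,\qquad \mathcal{W}=\prod_{j\geq0}F_j((\theta))
\]
are complete discrete valuation rings containing $\hat{\mathcal{A}}$. The derivations extend to them and do not lower the degree. We set
\[
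S=\Psi(\mathcal{V})\ \subset\ \mathcal{E}=\Psi(\mathcal{V}[[\theta]])\ \subset\ \mathcal{R}=\Psi(\mathcal{W}).
\]
Their completions $\hat S\subset\hat{\mathcal{E}}\subset\hat{\mathcal{R}}$ consist of the sums $u=\sum_ju_j$, where $u_j$ has degree $j$ and the orders of the $u_j$ \emph{need not be bounded}. This distinction is the basis of the proof.

We write $\m^j$ for the elements with no terms of degree $<j$, and a bar for reduction modulo $\m$. An operator is \emph{polynomial} if its coefficients of degree $j$ are formed with $\mathcal{A}_j\otimes\R(y)$ in place of $F_j$, for every $j$. For $Y$ of degree $j$, we denote by $[\Theta,Y]_0$ the part of degree $j$ of $[\Theta,Y]$. On $F$, the operator $D$ of \eqref{D} is formed with the derivatives of $\mathcal{A}$.

Let $\mathcal{G}$ be the connected group of Lorentz transformations fixing $\partial_-$. It is generated by the rotations of $(x^1,x^2)$ and the null rotations. It acts on all these rings, fixes $\xi_-$ and $\Theta$, commutes with $D$, and moves $y$ by Euclidean motions. It preserves the condition $h_{-\mu}=0$ and acts on $e$ by a representation $\rho$. In $\rho$ the null rotations are trivial, and a rotation of angle $\vartheta$ acts as a rotation of angle $2\vartheta$.

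\begin{lemma}\label{transport}
Let $j\geq1$. Then $D$ is injective on $F_j$. If $Y\in\hat S$ is homogeneous of degree $j$, then $[\Theta,Y]_0$ has the same order as $Y$. If the terms of order $>d$ of $[\Theta,Y]_0$ are polynomial, then so are those of $Y$. The same holds with complex coefficients.
\end{lemma}

\begin{proof}
A null rotation with parameter $y$ carries $\partial_+$ to $D$. By Lemma \ref{gen}, $\mathcal{A}\otimes\R(y)$ is therefore a polynomial ring in variables $D^k\zeta_\alpha$, $k\geq0$. If $u\in F$ is not in $\R(y)$, then $Du$ is a non-constant affine function of a variable not occurring in $u$. This proves injectivity.

For an irreducible polynomial $q$, the coefficient of that variable in $Dq$ is a non-zero partial derivative of $q$, so $q$ does not divide $Dq$. Hence $D$ raises the order of every pole, and $u$ is polynomial whenever $Du$ is. Finally, $\sigma_k[\Theta,Y]_0$ equals $D\sigma_k(Y)$ plus derivatives of the $\sigma_l(Y)$ with $l>k$. Descending induction on $k$ ends the proof.
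\end{proof}

A $2\times2$ matrix $X$ is called \emph{equivariant} if $\gamma X=\rho(\gamma)X\rho(\gamma)^{-1}$ for all $\gamma\in\mathcal{G}$.

\begin{lemma}\label{twist}
Let $X$ be an equivariant, symmetric, traceless $2\times2$ matrix over $F_j$, $j\geq1$. If $[DX,X]=DY$ for a matrix $Y$ over $F_{2j}$, then $X=0$.
\end{lemma}

\begin{proof}
Suppose $Z=X_{11}+iX_{12}\neq0$, and let a star denote complex conjugation. The function $Z$ is invariant under null rotations and has weight $\pm4$ under rotations. The hypothesis gives
\begin{equation}\label{area}
Z^*DZ-Z\,DZ^*=DY_0 ,
\end{equation}
and $Y_0$ is $\mathcal{G}$-invariant because $D$ is injective. As the null rotations act transitively on $y$, we may put $y=0$ in $Z$ and $Y_0$, and $Z$ stays non-zero. Now $D=\partial_+$.

Choose complex generators $\zeta_\alpha$, stable under conjugation, with weights $w_\alpha$. For a real indeterminate $\omega$, consider the automorphism
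\[
\Phi(D^k\zeta_\alpha)=(D+iw_\alpha\omega)^k\zeta_\alpha .
\]
It commutes with conjugation and rotations. If $u$ has weight $w$, then $\Phi(Du)=(D+iw\omega)\Phi(u)$. Applying $\Phi$ to \eqref{area} and writing $Z_1=\Phi(Z)$, we obtain
\[
\pm8i\omega Z_1Z_1^*+Z_1^*DZ_1-Z_1DZ_1^*=D\Phi(Y_0).
\]
Expand in descending powers of $\omega$, with $Z_1=\omega^dZ_0+\cdots$ and $Z_0\neq0$. The coefficient of $\omega^{2d+1}$ shows that $Z_0Z_0^*=DY_1$ for a real rational function $Y_1$. But a non-zero $DY_1$ is a non-constant affine function of one variable, so it takes negative values. This is a contradiction.
\end{proof}

\section{Interaction vertices}\label{s3}

\subsection{The normal form}

On solutions of the linearized Einstein equations, the $k$-th derivatives of the curvature reduce to two conjugate, totally symmetric spinors of valences $(k+4,k)$ and $(k,k+4)$, and these are unconstrained \cite{Pen}. Encode them by monomials in two spinors $\lambda,\tl$. Then $\partial_{AA'}$ acts as multiplication by $p_{AA'}=\lambda_A\tl_{A'}$.

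An invariant polynomial of degree $m$ in these variables thus corresponds to a symmetric, $SL_2\times SL_2$-invariant polynomial in $m$ pairs $(\lambda_i,\tl_i)$. Each of its monomials satisfies
\[
\deg\lambda_i-\deg\tl_i=2h_i,\qquad h_i=\pm2 .
\]
It is the value of the associated $m$-linear form on the plane waves with Weyl spinors $\lambda_i^4e^{p_i\cdot x}$ (helicity $h_i=2$) or $\tl_i^4e^{p_i\cdot x}$ (helicity $h_i=-2$). Its restriction to the complex variety
\[
\mathcal{Z}_m=\{p_1+\dots+p_m=0\}
\]
is called the \emph{vertex}. We write $\langle ij\rangle=\det(\lambda_i,\lambda_j)$ and $[ij]=\det(\tl_i,\tl_j)$. The following reduction is standard in effective field theory.

\begin{proposition}\label{normal}
A formal substitution transforms $\Lambda$, up to a null Lagrangian, into
\[
\Lambda'=\Bigl(\mathcal{L}_0+\sum_{m\geq3}\mathcal{L}_m\Bigr)\mathbf{v},
\]
where $\mathcal{L}_m$ is a sum of contractions of $m$ covariant derivatives, of orders $\geq0$, of the Weyl tensor. Each $\mathcal{L}_m$ may be chosen freely among such expressions with the same vertex. In particular, we take $\mathcal{L}_m=0$ if its vertex vanishes.
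\end{proposition}

\begin{proof}
For $m\geq3$ the ideal generated by the four components of $\sum p_i$ is radical. Indeed, their differentials are independent wherever the $\lambda_i$, or the $\tl_i$, span a plane. The other points of $\mathcal{Z}_m$ form a set of dimension $2m+1<4m-4$. So the ideal defines a generically reduced complete intersection, which is reduced.

A polynomial with zero vertex is therefore of the form $(\sum p_i)^{AA'}\Omega_{AA'}$. By complete reducibility, $\Omega_{AA'}$ can be taken symmetric, equivariant and with the same helicities. It is then the leading term of a natural vector field. Hence an expression of degree $m$ with zero vertex is a divergence, modulo terms of higher degree and terms containing $\mathrm{Ric}$ or $\phi$.

Suppose the normal form has been reached in the degrees $<m$. After integration by parts, the unwanted terms of degree $m$ take the form $\mathrm{Ein}\cdot Z+\phi\cdot Z'$, where $\mathrm{Ein}$ is the Einstein tensor and $Z,Z'$ have degree $m-1$. They are cancelled by the substitution
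\[
g\mapsto g+Z/c,\qquad \phi\mapsto\phi-Q'Z',
\]
where $Q'$ is a natural operator whose flat version is inverse to that of $Q$. All other new terms have degree at least $\min(m+1,2m-2)=m+1$. The successive substitutions converge formally.
\end{proof}

\subsection{The spin of a vertex}

The group $GL_m$ acts on $\mathcal{Z}_m$, with generators
\[
E_{ij}=\lambda_i\cdot\frac{\partial}{\partial\lambda_j}-\tl_j\cdot\frac{\partial}{\partial\tl_i}.
\]
Let $\Omega$ be a non-zero component of a vertex with fixed helicities, so that $E_{ii}\Omega=2h_i\Omega$. Let $J_{ij}$ be the highest spin occurring in $\Omega$ under the algebra $\mathfrak{sl}_2$ generated by $E_{ij}$ and $E_{ji}$.

\begin{proposition}\label{spin}
\emph{(i)} If $h_i\neq h_j$, then $J_{ij}\geq4$.

\emph{(ii)} If $m\geq4$ and all helicities are equal, then $J_{ij}\geq3$ for some pair.

\emph{(iii)} If $m=3$, then $\Omega$ is a multiple of $(\langle12\rangle\langle23\rangle\langle31\rangle)^2$ or of $([12][23][31])^2$.
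\end{proposition}

\begin{proof}
(i) The weight of $\Omega$ is $h_i-h_j=\pm4$.

(ii) By symmetry, let all $h_i=2$. We may assume that $\Omega$ has total degrees $2d$ in the $\lambda_i$ and $2\tilde d$ in the $\tl_i$. Then $d=\tilde d+2m\geq2m$. In $\sum_{i,j}E_{ij}E_{ji}$, the terms mixing $\lambda$ and $\tl$ add up to
\[
-2\Bigl(\sum_ip_i^{AA'}\Bigr)\sum_j\frac{\partial^2}{\partial\lambda_j^A\,\partial\tl_j^{A'}},
\]
which vanishes on $\mathcal{Z}_m$. The terms in $\lambda$ alone add up to $I^A_BI^B_A+(m-2)I^A_A$, where $I^A_B=\sum_i\lambda_i^A\,\partial/\partial\lambda_i^B$. By $SL_2$-invariance, $I^A_B$ acts on $\Omega$ as $d\,\delta^A_B$. The terms in $\tl$ are similar. Removing the terms with $i=j$, we see that $\Omega$ is an eigenvector of $\sum_{i\neq j}E_{ij}E_{ji}$ with eigenvalue
\[
2d(d+m-2)+2\tilde d(\tilde d+m-2)-16m\ \geq\ 12m(m-2).
\]
The $GL_m$-module generated by $\Omega$ has a $U(m)$-invariant Hermitian product, for which different spins are orthogonal. On vectors of weight zero and spin $J$, $E_{ij}E_{ji}$ acts as $J(J+1)$. Hence some pair satisfies
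\[
J_{ij}(J_{ij}+1)\geq\frac{12(m-2)}{m-1}\geq8,
\]
and the integer $J_{ij}$ is at least $3$.

(iii) The invariants are generated by the brackets. On $\mathcal{Z}_3$ the $\lambda_i$ and the $\tl_i$ cannot both span a plane, so $\langle ij\rangle[kl]=0$. The helicities then determine the monomial.
\end{proof}

\subsection{Growth at high frequency}\label{growth}

Write $\partial_-=o\tilde o$ with spinors $o,\tilde o$. For a null covector $\lambda\tl$, the polarizations $\varepsilon^\pm=\varepsilon_1\pm i\varepsilon_2$ are, for a suitable orientation, constant multiples of the squares of $\lambda\tilde o/\langle o\lambda\rangle$ and of $o\tl/[\tilde o\tl]$. Their Weyl spinors are constant multiples of
\[
\bigl([\tilde o\tl]/\langle o\lambda\rangle\bigr)^2\lambda^4
\qquad\text{and}\qquad
\bigl(\langle o\lambda\rangle/[\tilde o\tl]\bigr)^2\tl^4 .
\]
Following \cite{BCFW}, move a point of $\mathcal{Z}_m$ by the flow of $E_{21}$:
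\[
\lambda_1(z)=\lambda_1+z\lambda_2,\qquad \tl_2(z)=\tl_2-z\tl_1 .
\]
Then $p_1(z)=p_1+zq$ and $p_2(z)=p_2-zq$, where $q=\lambda_2\tl_1$. Giving the waves $1$ and $2$ the polarizations $\varepsilon^\pm$ multiplies $\Omega$ by a non-zero constant and by
\begin{equation}\label{factor}
\prod_{i=1,2}\bigl([\tilde o\tl_i(z)]/\langle o\lambda_i(z)\rangle\bigr)^{h_i}\ \sim\ \mathrm{const}\cdot z^{h_2-h_1}\qquad(z\to\infty).
\end{equation}
By the representation theory of $\mathfrak{sl}_2$, the polynomial $\exp(zE_{21})\Omega$ has degree $J_{12}+h_1-h_2$ in $z$. Therefore, \emph{at a suitable point of $\mathcal{Z}_m$, the value of the vertex on these waves grows exactly like $z^{J_{12}}$}. Moving the point by $SL_2\times SL_2$, we can also arrange that $q_-\neq0$ and that $y(q)$ avoids any given algebraic curve.

We shall evaluate polynomial operators on backgrounds that are finite sums of exponentials with nilpotent coefficients. If $v$ is proportional to $e^{p\cdot x}$, the product rule reads $(uv)(\xi)=u(\xi+p)v(\xi)$, expanded in powers of $p$. For $\xi=p_1(z)$ we have $\xi_-\sim q_-z$, $y\to y(q)$ and $\theta(\xi+p)=O(1/z)$. So an operator of order $\leq d$, with coefficients regular at $y(q)$, yields a Laurent series in $1/z$ of degree $\leq d$.

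\section{The linearized equations on the generic extremal}\label{s4}

\subsection{Reduction to two polarizations}

Let $\hat{\mathcal{M}}=\hat{\mathcal{E}}^n/\hat{\mathcal{E}}^nP$, the elements of $\hat{\mathcal{E}}^n$ being rows. The substitution in Proposition \ref{normal} turns the generic extremal of $\Lambda$ into an extremal $(g',\phi')$ of $\Lambda'$ with values in $\hat{\mathcal{A}}$, and $\phi'=0$. Let $P'$, $\mathcal{J}'$, $\mathcal{K}'$, $T'$ be the corresponding operators. If $\Lambda$ is not formally Einstein, let $m$ be the least index with $\mathcal{L}_m\neq0$, and set $w=m-2$. Let $\mathcal{J}_m$ be the part of degree $w$ of the Jacobi operator of $\mathcal{L}_m\mathbf{v}$.

\begin{proposition}\label{two}
There are invertible polynomial matrices $L,R$ over $\hat{\mathcal{E}}$, reducing to $\bar L,\bar R$, such that
\begin{equation}\label{LR}
LP'R=\diag(\Theta-A',1,\dots,1),
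\end{equation}
where $A'\in\m$ is a polynomial $2\times2$ matrix over $\hat S$. The module $\hat{\mathcal{M}}$ is free over $\hat S$, with a basis $e'\equiv e \pmod\m$ such that $\Theta e'=A'e'$. If $\Lambda$ is not formally Einstein, then
\begin{equation}\label{AV}
A'\equiv A^{EH}+V\pmod{\m^{w+1}},\qquad
V=-\kappa\bigl(\xi_-^{-1}\varepsilon^\dagger\mathcal{J}_m\varepsilon\bigr)\big|_{\theta=0},
\end{equation}
where $A^{EH}\in\m$ has order $\leq1$ and $\sigma_1(A^{EH})$ is a scalar matrix.
\end{proposition}

\begin{proof}
Start from \eqref{flat}, and suppose that \eqref{LR} holds modulo $\m^j$. Row and column operations with the identity block remove the error of degree $j$, except in the upper left $2\times2$ block. Write that block of the error as $u+v\Theta$, with $u$ independent of $\theta$. A row operation removes $v\Theta$, and $u$ is absorbed in $A'$. Induction gives \eqref{LR}.

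Apply the same procedure to the operator $P^{EH}$ of $c\,\Scal\,\mathbf{v}$ at the metric $g'$, and call the result $A^{EH}$. The metric block of $P'$ is $P^{EH}+\iota^\dagger\mathcal{J}_m\iota$ modulo $\m^{w+1}$, and the mixed blocks vanish. This gives \eqref{AV}.

After the change of variables of Section \ref{count} and a constant rescaling, $\xi_-^{-2}P^{EH}$ has order $0$ and reduces to $\diag(\theta,\theta,1,1,1,1)$. All the operations then have order $\leq0$, so $\ord A^{EH}\leq1$. The null cone of $g'$ is given by an equation $\theta=\theta'$, with $\theta'\in\mathcal{V}\cap\m$. On it the symbol of $P^{EH}$ has a two-dimensional kernel, formed by the two polarizations. Hence $\sigma_1(A^{EH})$ is $\theta'$ times the identity.

Let $\ell\equiv1\pmod\m$ be the linearization of the substitution. Then $\mathcal{J}'=\ell^\dagger\mathcal{J}\ell$, and $\ell\mathcal{K}'=\mathcal{K}$ by naturality. So $T^{-1}\ell T'$ is block triangular, with diagonal blocks $1$ and $\ell_0\equiv1$, and $P'=\ell_0^\dagger P\ell_0$. Let $e'$ be the first two rows of $R^{-1}\ell_0^{-1}$. They give the required basis, because division by $\Theta$, degree by degree, shows that $\hat{\mathcal{E}}^2=\hat S^2\oplus\hat{\mathcal{E}}^2(\Theta-A')$.
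\end{proof}

In particular, $e$ is also a basis of $\hat{\mathcal{M}}$. In general the orders of the homogeneous parts of $A'$ are unbounded.

\subsection{A Hamiltonian of the first order}

\begin{theorem}\label{bounded}
If $\delta(P)=12$, then $\hat{\mathcal{M}}$ has a basis $f\equiv e\pmod\m$ over $\hat S$ such that
\[
\Theta f=Af,\qquad A\in\m,\qquad \ord A\leq1 .
\]
Moreover, if $\sigma_1(A)$ is not scalar, then the first non-zero homogeneous term $\Delta$ of its traceless part is symmetric and equivariant.
\end{theorem}

\begin{proof}
\emph{Step 1: a pairing.} By Lemma \ref{red}, applied to $\mathcal{W}$, the matrix $G=P^{-1}$ has entries in $\mathcal{R}$. That is, its homogeneous parts have bounded order. This is the only use of the hypothesis.

For $u\in\hat{\mathcal{R}}$, let $\res u\in\hat S$ be the coefficient of $\Theta^{-1}$. This is the residue in $\xi_+$ at fixed $\xi_-,\xi_a$. It kills derivatives with respect to $\xi_+$ and commutes with the other derivatives. Hence, for $s,s'\in\hat S$,
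\[
\res(sus')=s(\res u)s',\qquad \res(u^\dagger)=-(\res u)^\dagger,\qquad \res[\Theta,u]=[\Theta,\res u].
\]
For rows $u,v\in\mathcal{E}^n$, set $(u,v)=\res(uGv^\dagger)\in S$. This pairing is sesquilinear and skew-Hermitian, and
\begin{equation}\label{cons}
(\Theta u,v)+(u,\Theta v)=[\Theta,(u,v)],\qquad
\ord(u,v)\leq\ord u+\ord v+\mathrm{const}.
\end{equation}
It descends to $\mathcal{M}=\mathcal{E}^n/\mathcal{E}^nP$, and the same formula defines a pairing on $\hat{\mathcal{M}}$. By \eqref{flat}, $(e,e)\equiv\kappa\xi_-^{-1}\pmod\m$, so this matrix is invertible over $\hat S$.

\emph{Step 2: $\mathcal{M}$ is free of rank two over $S$.} Write $u\in\mathcal{E}^n$ as $xe+vP$, with $x\in\hat S^2$ and $v\in\hat{\mathcal{E}}^n$. If $(u,e)=0$, then $x=0$. In that case $uG=v$ has bounded order and no pole in $\theta$, so $u\in\mathcal{E}^nP$. Thus $u\mapsto(u,e)$ embeds $\mathcal{M}$ in $S^2$.

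Every submodule of $S^2$ is free of rank $\leq2$. Indeed, the symbols $\sigma_0$ of its elements of order $\leq0$ form a free submodule of $\mathcal{V}^2$, and lifts of a basis form a basis, by successive approximation in the order. As $e_1,e_2$ are independent, the rank is two. Let $f$ be a basis of $\mathcal{M}$. It spans $\hat{\mathcal{M}}$, so $f=We$ with $W$ invertible over $\hat S$.

\emph{Step 3: $H=(f,f)$ is invertible over $S$.} Let $\mathcal{V}'$ be the field of fractions of $\mathcal{V}$. The matrix $B=(e,f)$ has entries in $S$ and is invertible modulo $\m$. Hence it is invertible over $\hat S$, and also over $\Psi(\mathcal{V}')$ by Lemma \ref{red}.

For $v\in\mathcal{E}^n$, let $x(v)f$ be its class in $\mathcal{M}$. Then $Bx(v)^\dagger=(e,v)$. Inverting $B$ over $\Psi(\mathcal{V}')$ and using \eqref{cons}, we obtain
\[
\ord x(v)\leq\ord v+\mathrm{const}.
\]
Now invert $B$ over $\hat S$ and put $u=B^{-1}eG$, a matrix over $\hat{\mathcal{R}}$. It satisfies $\res(uv^\dagger)=x(v)^\dagger$. Taking for $v$ the product of $\Theta^k$ and a unit row, we see that the coefficient of $\Theta^{-k-1}$ in $u$ has order $\leq k+\mathrm{const}$. So the polar part $u_-$ of $u$ has bounded order.

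The matrix $u_-P=B^{-1}e-(u-u_-)P$ has bounded order and no pole, so its entries lie in $\mathcal{E}$. Moreover $(u_-P,v)=x(v)^\dagger$. Writing the class of $u_-P$ as $Kf$ and taking $v=f$, we get $KH=1$. As $H^\dagger=-H$, the matrix $H$ is invertible over $S$.

\emph{Step 4: normalization of $f$.} We have $\bar H=\kappa\bar W\xi_-^{-1}\bar W^\dagger$. In $F$, a sum of squares vanishes only if each term does. Therefore
\begin{equation}\label{pos}
\ord\bar H=2\ord\bar W-1,\qquad \ord\bar H^{-1}=2\ord\bar W^{-1}+1 ,
\end{equation}
and likewise $H_{11}\neq0$. So $H$ can be diagonalized over $\Psi(\mathcal{V}')$. The diagonal entries are skew-adjoint, hence of odd order. Rescaling by powers of $\xi_-$, we find $U_1$, invertible over $\Psi(\mathcal{V}')$, such that $H_1=U_1HU_1^\dagger$ satisfies
\begin{equation}\label{H1}
\ord H_1\leq-1,\qquad \ord H_1^{-1}\leq1 .
\end{equation}
These inequalities persist if $U_1$ is multiplied on the left by a matrix of order $0$ with invertible symbol. Truncating $U_1$ at a sufficiently low order and clearing denominators, we may thus assume that $U_1$ has entries in $S$. By Lemma \ref{red}(i), applied to $U_1^\dagger$, we may even assume that $U_1$ is invertible over $S$.

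Replace $f$ by $U_1f$. Then $H$ satisfies \eqref{H1}, and by \eqref{pos} both $\bar W$ and $\bar W^{-1}$ have order $\leq0$. Lift $\bar W$ to $S$ by means of the inclusion $F_0\subset\mathcal{V}$, and multiply $f$ by the inverse of the lift. We now have
\[
f\equiv e,\qquad \ord H=-1,\qquad H_0:=\sigma_{-1}(H)\equiv\kappa\cdot1\pmod\m .
\]
The matrix $H_0$ is symmetric. It is also anisotropic: if $x\in\mathcal{V}^2$ is not zero, then the lowest term of $xH_0x^T$ is $\kappa$ times a non-zero sum of squares.

\emph{Step 5: the order of $A$.} Write $\Theta f=Af$, with $A$ over $S$. Then $A\in\m$, because $\Theta e\equiv0$. Suppose $d=\ord A\geq1$, and let $\alpha=\sigma_d(A)$. By \eqref{cons}, $AH+HA^\dagger=[\Theta,H]$, which has order $\leq-1$. Hence
\begin{equation}\label{sym}
\alpha H_0+(-1)^dH_0\alpha^T=0 .
\end{equation}
Next, $\Theta^kf=A^{[k]}f$, where $A^{[k]}$ has order $\leq kd$ and $\sigma_{kd}(A^{[k]})=\alpha^k$. By \eqref{cons}, $A^{[k]}=(\Theta^kf,f)H^{-1}$ has order $\leq k+\mathrm{const}$.

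If $d>1$, it follows that $\alpha$ is nilpotent, so $\alpha^2=0$. Then \eqref{sym} gives $\alpha H_0\alpha^T=0$, and $\alpha=0$ by anisotropy. This is absurd, so $\ord A\leq1$. For $d=1$, the lowest non-scalar term in \eqref{sym} shows that $\Delta$ is symmetric.

Finally, $\mathcal{G}$ acts on $\mathcal{M}$ and preserves the pairing. For $\gamma\in\mathcal{G}$ write $\gamma f=Kf$, so that $\bar K=\rho(\gamma)$ and $\gamma H=KHK^\dagger$. By anisotropy $\ord K\leq0$, and likewise $\ord K^{-1}\leq0$. As $\gamma A=KAK^{-1}+[\Theta,K]K^{-1}$, the symbol $\sigma_1(\gamma A)$ is the conjugate of $\sigma_1(A)$ by $\sigma_0(K)$. Hence $\Delta$ is equivariant.
\end{proof}

\section{Solution to the problem (P)}\label{s5}

Suppose that $\Lambda$ is not formally Einstein and that $\delta(P)=12$ on the generic extremal. We shall reach a contradiction. This proves Theorem \ref{main}, in view of \eqref{nuP}, Lemma \ref{gen}(iii) and the integrality of $\nu$.

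Write $f=Ue'$, with the bases of Theorem \ref{bounded} and Proposition \ref{two}. Then $U\equiv1\pmod\m$ and
\begin{equation}\label{U}
[\Theta,U]=AU-UA' .
\end{equation}

\subsection{The case $m\geq4$}

\begin{proposition}\label{key}
There is a matrix $Y$ over $\hat S$, homogeneous of degree $w$, such that $V+[\Theta,Y]_0$ has order $\leq2$ and its symbol $\sigma_2$ is antisymmetric.
\end{proposition}

\begin{proof}
Let $j$ be the degree of $\Delta$, with $j=\infty$ if $\sigma_1(A)$ is scalar. With $B=U-1$, the equations \eqref{U} and \eqref{AV} give
\begin{equation}\label{B}
[\Theta,B]+V\equiv(A-A^{EH})+(A-A^{EH})B+[A^{EH},B]\pmod{\m^{w+1}}.
\end{equation}

We first describe the changes of $f$ that will be used. Let $Y\in\m$ have order $\leq1$ and scalar $\sigma_1(Y)$. Replacing $f$ by $e^{-Y}f$ replaces $U$ by $e^{-Y}U$, and $\Theta-A$ by $\exp(-\operatorname{ad}Y)(\Theta-A)$. The map $\operatorname{ad}Y$ preserves the property of having order $\leq1$. It also preserves the property that $\sigma_1$ is scalar, and it raises the degree. So the new $A$ has order $\leq1$, with the same $j$ and $\Delta$.

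Suppose $B\in\m^i$, with $i<\min(j,w)$. Then $[\Theta,B_i]_0=A_i-A^{EH}_i$ has order $\leq1$ and scalar $\sigma_1$. By Lemma \ref{transport} the same is true of $B_i$. Taking $Y=B_i$, we achieve $B\in\m^{i+1}$. Thus we may assume $B\in\m^{\min(j,w)}$. If $j\geq w$, the part of degree $w$ of \eqref{B} shows that $V+[\Theta,B_w]_0$ has order $\leq1$, and we are done.

Let $j<w$. As before, $B_j$ has order $\leq1$. After removing the scalar part of its symbol, $X=\sigma_1(B_j)$ is traceless and
\[
DX=\sigma_1(A_j-A_j^{EH})=\Delta .
\]
As $D$ is injective, $X$ is symmetric and equivariant, and $X\neq0$.

By \eqref{B}, $A-A^{EH}\in\m^j$, so $(A-A^{EH})B\in\m^{2j}$. The part of degree $i$ of $[A^{EH},B]$ involves only the $B_k$ with $k<i$. It has order $\leq1$ if they do, because $\sigma_1(A^{EH})$ is scalar. The same is true of the part of degree $i$ of $[\Theta,B_k]$, for $k<i$. By induction and Lemma \ref{transport}, $\ord B_i\leq1$ for all $i<\min(2j,w)$. If $w<2j$, then $V+[\Theta,B_w]_0$ again has order $\leq1$.

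There remains the case $2j\leq w$. In degree $2j$, the right-hand side of \eqref{B} has order $\leq2$, with symbol
\[
(DX)X=\tfrac12D(X^2)+\tfrac12[DX,X].
\]
If $2j<w$, then $V$ does not contribute in this degree. So $\ord B_{2j}\leq2$ and $[DX,X]=D\bigl(2\sigma_2(B_{2j})-X^2\bigr)$, contrary to Lemma \ref{twist}. If $2j=w$, take $Y=B_w-\frac12X^2\xi_-^2$. The symbol $\frac12[DX,X]$ is antisymmetric, as required.
\end{proof}

Take the entries of $V+[\Theta,Y]_0$, viewed as a bilinear form, on the vectors $(1,\pm i)$. These vectors correspond to the polarizations $\varepsilon^\pm$. An entry has order $\leq1$ for equal signs and order $\leq2$ for opposite signs.

As $V$ is polynomial, Lemma \ref{transport} shows that the terms of the corresponding entry of $Y$ of order $>1$, respectively $>2$, are polynomial. Discard its other terms, which does not affect the bound. The entry of $Y$ is now a polynomial operator with finitely many terms.

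Let $\Omega$ be a non-zero helicity component of the vertex of $\mathcal{L}_m$. Evaluate the coefficients on the sum of the plane waves $3,\dots,m$, multiplied by parameters $t_i$ with $t_i^2=0$. Take the coefficient of $t_3\cdots t_m$, and put $\xi=p_1(z)$ as in Section \ref{growth}. With $p=p_3+\dots+p_m$, both $\xi$ and $\xi+p=-p_2(z)$ are null. So the commutator contributes
\[
\bigl(\Theta(\xi+p)-\Theta(\xi)\bigr)Y(\xi)=0 .
\]
By \eqref{AV}, $V$ contributes a non-zero constant times $(\xi+p)_-^{-1}$ times the value of the vertex on the $m$ waves. This grows exactly like $z^{J_{12}-1}$. Hence
\[
J_{12}\leq2\quad\text{if }h_1=h_2,\qquad\qquad J_{12}\leq3\quad\text{if }h_1\neq h_2 .
\]
As the vertex is symmetric, these bounds hold for every pair in every helicity component. For $m\geq4$ this contradicts Proposition \ref{spin}.

\subsection{The case $m=3$}\label{cubic}

By Propositions \ref{normal} and \ref{spin} we may take
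\[
\mathcal{L}_3=\alpha\,\psi_{AB}{}^{CD}\psi_{CD}{}^{EF}\psi_{EF}{}^{AB}+\text{complex conjugate},\qquad\alpha\neq0,
\]
where $\psi$ is the Weyl spinor. This vertex has spin two, so the preceding bounds do not exclude it. The obstruction appears in the next degree.

\subsubsection{A bound for four waves}

In degree one, \eqref{U} reads $[\Theta,U_1]_0=A_1-A'_1$. By Lemma \ref{transport}, the terms of $U_1$ of order $>1$ form a polynomial operator $Y$. Replace $e'$ by $(1+Y)e'$. Then $U_1$ and $A'_1$ have order $\leq1$, and $A'$ is still polynomial.

In degree two, \eqref{U} now shows that $[\Theta,U_2]_0+A'_2$ has order $\leq2$. The same argument applies to the terms of $U_2$ of order $>2$. We have thus arranged \eqref{LR}, with polynomial $L,R,A'$, in such a way that
\begin{equation}\label{A12}
\ord A'_1\leq1,\qquad\ord A'_2\leq2 .
\end{equation}

Take a generic point of $\mathcal{Z}_4$, with helicities $h_1=h_4=-2$ and $h_2=h_3=2$, and set $s_{ij}=p_i\cdot p_j$. Let $g_3,g_4$ be the plane waves $3$ and $4$. For $t_3^2=t_4^2=0$, they extend to an extremal
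\[
g'=\eta+t_3g_3+t_4g_4+t_3t_4g_{34}
\]
of $\Lambda'$. Indeed, the source for $g_{34}$ is conserved and $p_3+p_4$ is not null.

On this background, start from the wave $\mathsf{h}_0=\varepsilon^-e^{p_1\cdot x}$. There are unique corrections such that $\mathsf{h}=\mathsf{h}_0+t_3\mathsf{h}_3+t_4\mathsf{h}_4$ solves $P'\mathsf{h}=0$ modulo $t_3t_4$. Let $\mathcal{T}$ be the contraction of the coefficient of $t_3t_4$ in $P'\mathsf{h}$ with the polarization $\varepsilon^+$ at $p_2$. We claim that, under the shift,
\begin{equation}\label{z3}
\mathcal{T}=O(z^3).
\end{equation}

By \eqref{LR}, the first two components of $R^{-1}\mathsf{h}$ solve $(\Theta-A')u=0$ modulo $t_3t_4$. Their term $u_0$ without parameters is the constant vector $(1,-i)^T$ times the exponential. Let $A'_{(3)}$, $A'_{(4)}$, $A'_{(34)}$ be the coefficients of $t_3$, $t_4$, $t_3t_4$ in $A'$. By \eqref{A12} they are $O(z)$, $O(z)$ and $O(z^2)$.

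The numbers $\Theta(p_1(z)+p_i)$, $i=3,4$, tend to the non-zero limits $-q\cdot p_i/q_-$. Hence the terms $u_3$ and $u_4$ are $O(z)$. Since $\Theta(p_1+p_3+p_4)=0$, the coefficient of $t_3t_4$ in $(\Theta-A')u$ is
\[
-A'_{(34)}u_0-A'_{(3)}u_4-A'_{(4)}u_3=O(z^2).
\]
The first two rows of $\bar L$ are $\kappa\xi_-^{-1}\varepsilon^\dagger$, so \eqref{z3} follows.

\subsubsection{The terms with ten derivatives}

The cubic part of $\mathcal{L}_3$ is formed with the linearized Weyl spinors. Let $\Sigma_{ij}$ be the source that it produces from the waves $i$ and $j$. This source is conserved and traceless, and it vanishes if $h_i\neq h_j$. In particular $\Sigma_{34}=0$, so $g_{34}$ can be taken as in Einstein's theory.

Rescale all the momenta by a common factor, keeping the polarizations and the amplitude of $g_{34}$ fixed. Then $\mathcal{T}$ is a finite sum of homogeneous parts, and each of them satisfies \eqref{z3}. The Einstein-Hilbert term carries two derivatives, $\mathcal{L}_3$ carries six, and $\bar P^{-1}$ removes two. So the part with ten derivatives has just two contributions:
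\begin{itemize}
\item the ten-derivative component $\Omega$ of the vertex of $\mathcal{L}_4$ with the given helicities;
\item the exchange term $-\Sigma_{23}\cdot\bar P^{-1}\Sigma_{14}$.
\end{itemize}
Between conserved traceless sources, $\bar P^{-1}$ acts as a non-zero constant divided by $s_{23}$.

Let us compute the sources for waves with Weyl spinors $\lambda_i^4$ or $\tl_i^4$. The contraction of $\Sigma_{23}$ with a test perturbation $h$ is a non-zero multiple of
\[
\alpha\langle23\rangle^2\,\psi(h)(\lambda_2,\lambda_2,\lambda_3,\lambda_3),\qquad
\psi(h)_{ABCD}=k_{(A}{}^{A'}k_B{}^{B'}h_{CD)A'B'},
\]
where $k=p_2+p_3$. Contracting $k$ with $\lambda_2$ and with $\lambda_3$ gives, up to a common sign, $\langle23\rangle\tl_3$ and $-\langle23\rangle\tl_2$. Hence $\Sigma_{23}$ is a non-zero multiple of $\alpha\langle23\rangle^4\tau_{23}$, where
\[
\tau_{ij}=p_i\otimes p_i+p_j\otimes p_j-2(p_i\otimes p_j+p_j\otimes p_i)+s_{ij}\eta .
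\]
Similarly, $\Sigma_{14}$ is a non-zero multiple of $\alpha^*[14]^4\tau_{14}$. The tensor $\tau_{23}$ is traceless and annihilates $p_1+p_4$, and $s_{12}+s_{13}+s_{23}=0$. Therefore
\[
\tau_{23}\cdot\tau_{14}=6\,\tau_{23}(p_1,p_1)=6(s_{12}^2+s_{13}^2-4s_{12}s_{13})=6(s_{23}^2+6s_{12}s_{23}+6s_{12}^2).
\]

Up to the normalization of the polarizations, the part of $\mathcal{T}$ with ten derivatives is thus
\begin{equation}\label{ten}
\Omega+\kappa'|\alpha|^2\langle23\rangle^4[14]^4\Bigl(s_{23}+6s_{12}+\frac{6s_{12}^2}{s_{23}}\Bigr),\qquad\kappa'\neq0 .
\end{equation}
The normalizing factor \eqref{factor} grows like $z^4$. By \eqref{z3}, the expression \eqref{ten} tends to zero as $z\to\infty$.

Under the shift, $\langle23\rangle$, $[14]$ and $s_{12}$ are constant, $s_{23}$ is a non-constant affine function of $z$, and $\Omega$ is a polynomial in $z$. So the polynomial part of \eqref{ten} vanishes. At $z=0$ this reads
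\[
\Omega=-\kappa'|\alpha|^2\langle23\rangle^4[14]^4(s_{23}+6s_{12}).
\]
The left-hand side is symmetric in the waves $2$ and $3$, which have the same helicity. The right-hand side is not, since the exchange turns $s_{12}$ into $s_{13}$. This contradiction completes the proof of Theorem \ref{main}.\qed

\section{Palatini and Einstein-Hilbert Lagrangians}

For a metric alone, the hypothesis \textbf{(H)} can be dropped.

\begin{corollary}\label{metric}
Let $\Lambda$ be an invariant Lagrangian density on $J^rM$, for any $r$, which is smooth near the flat metric and has it as an extremal. Suppose that $\nu$ is defined and equal to $2$ along every formal family of extremals, including the constant one. Then a formal substitution transforms $\Lambda$ into $c\,\Scal\,\mathbf{v}$, $c\neq0$, up to a null Lagrangian.
\end{corollary}

\begin{proof}
There is no term of degree zero, as the flat metric is an extremal. Integrate by parts, and use the Bianchi identities and the Euler and Pontryagin densities. Up to a null Lagrangian and terms of degree $\geq3$, this brings $\mathcal{L}$ to the form
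\[
c\,\Scal+\mathrm{Ric}\cdot q_1(\Box)\mathrm{Ric}+\Scal\,q_2(\Box)\Scal,
\]
with polynomials $q_1,q_2$. The flat Jacobi operator acts as $\xi^2\pi_2(\xi^2)$ on the five transverse traceless components, and as $\xi^2\pi_0(\xi^2)$ on the transverse trace. Here $\pi_2$ and $\pi_0$ are polynomials whose values at $0$ are non-zero multiples of $c$. Both are constant only if $q_1=q_2=0$.

The number $\nu$ is defined when $\pi_0\pi_2\neq0$, and then \eqref{nu} gives $\nu=2+5\deg\pi_2+\deg\pi_0$. So $\nu=2$ implies \textbf{(H)}, and Theorem \ref{main} applies.
\end{proof}

Let $C^{\mathrm{sym}}$ be the bundle of symmetric connections. The Palatini Lagrangian $\mathcal{L}_P=g^{\mu\nu}\mathrm{Ric}(\Gamma)_{\mu\nu}$ is the sum of $\Scal$, a divergence and a non-degenerate quadratic form in $\phi=\Gamma-\Gamma^g$. Hence it satisfies \textbf{(H)}, and we obtain the following.

\begin{corollary}
Let $\mathcal{L}$ be an invariant Lagrangian on $J^r(M\times_NC^{\mathrm{sym}})$, smooth near the flat configuration. Suppose that it differs from $\mathcal{L}_P$ by terms at least cubic in the curvature of $\Gamma$, in $\nabla^\Gamma g$ and in their covariant derivatives. If it has two degrees of freedom along every formal family of extremals, then a formal substitution transforms its field equations into $\mathrm{Ric}(g)=0$, $\Gamma=\Gamma^g$.
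\end{corollary}

The reduction in Proposition \ref{normal} does not change the cubic vertex. Hence Section \ref{cubic} also proves the next statement.

\begin{corollary}
If $\Lambda$ satisfies \emph{\textbf{(H)}} and its cubic vertex is not zero, then $\nu\geq3$ along some formal family of extremals. This holds whatever the terms of higher degree, the finite order of $\Lambda$ and the auxiliary fields may be.
\end{corollary}

This applies to the Einsteinian cubic gravity of \cite{BC} without cosmological term, whose cubic density is a non-zero multiple of the cube of the Weyl tensor on Ricci-flat metrics. Modes that are absent on the flat background, such as those found in \cite{BJ}, therefore occur in every finite-order completion satisfying \textbf{(H)}.

\begin{remark}
The proof of Theorem \ref{bounded} uses the fact that the polarizations of a real null covector carry a definite quadratic form. This gives \eqref{pos} and excludes a nilpotent symbol in Step 5. The same positivity is used in Lemma \ref{twist}. In Section \ref{cubic}, reality makes the two chiral cubic couplings conjugate, so that their product is not zero. These steps are not available for the complex chiral theories of \cite{Kra}.
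\end{remark}

\begin{thebibliography}{99}

\bibitem{BJ} J. Beltr\'an Jim\'enez, A. Jim\'enez-Cano, \emph{On the strong coupling of Einsteinian Cubic Gravity and its generalisations}, arXiv:2009.08197.

\bibitem{BCFW} R. Britto, F. Cachazo, B. Feng, E. Witten, \emph{Direct proof of the tree-level scattering amplitude recursion relation in Yang-Mills theory}, Phys. Rev. Lett. \textbf{94} (2005), 181602.

\bibitem{BC} P. Bueno, P. A. Cano, \emph{Einsteinian cubic gravity}, arXiv:1607.06463.

\bibitem{CEMZ} X. O. Camanho, J. D. Edelstein, J. Maldacena, A. Zhiboedov, \emph{Causality constraints on corrections to the graviton three-point coupling}, JHEP \textbf{02} (2016), 020.

\bibitem{CRG} S. D. Chowdhury, A. Gadde, T. Gopalka, I. Halder, L. Janagal, S. Minwalla, \emph{Classifying and constraining local four photon and four graviton S-matrices}, JHEP \textbf{02} (2020), 114.

\bibitem{CNCL} M. Crisostomi, K. Noui, C. Charmousis, D. Langlois, \emph{Beyond Lovelock gravity: Higher derivative metric theories}, arXiv:1710.04531.

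\bibitem{HM} B. Henning, T. Melia, \emph{Constructing effective field theories via their harmonics}, Phys. Rev. D \textbf{100} (2019), 016015.

\bibitem{HKT} S. A. Hojman, K. Kucha\v{r}, C. Teitelboim, \emph{Geometrodynamics regained}, Ann. Physics \textbf{96} (1976), 88--135.

\bibitem{KLS} D. S. Kaparulin, S. L. Lyakhovich, A. A. Sharapov, \emph{Consistent interactions and involution}, arXiv:1210.6821.

\bibitem{Kra} K. Krasnov, \emph{Metric Lagrangians with two propagating degrees of freedom}, EPL \textbf{89} (2010), 30002.

\bibitem{KM1} K. Krasnov, E. Mitsou, \emph{Deformations of GR, geometrodynamics and reality conditions}, arXiv:2012.05706.

\bibitem{KM2} K. Krasnov, E. Mitsou, \emph{Pure Lorentz spin connection theories and uniqueness of General Relativity}, arXiv:2106.05803.

\bibitem{Lov} D. Lovelock, \emph{The Einstein tensor and its generalizations}, J. Math. Phys. \textbf{12} (1971), 498--501.

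\bibitem{LP} S. Lyakhovich, D. Piontkovski, \emph{Degree of freedom count in linear gauge invariant PDE systems}, arXiv:2501.16042.

\bibitem{MR} J. Mu\~noz Masqu\'e, M. E. Rosado Mar\'{\i}a, \emph{Diffeomorphism-invariant covariant Hamiltonians of a pseudo-Riemannian metric and a linear connection}, Adv. Theor. Math. Phys. \textbf{16} (2012).

\bibitem{Pen} R. Penrose, \emph{A spinor approach to general relativity}, Ann. Physics \textbf{10} (1960), 171--201.

\bibitem{SK} M. Sato, M. Kashiwara, \emph{The determinant of matrices of pseudo-differential operators}, Proc. Japan Acad. \textbf{51} (1975), 17--19.

\end{thebibliography}

\end{document}
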